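\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\DeclareMathOperator{\depth}{depth}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}
\title[Constant depth functions of sums and products]{A short proof of the Herzog--Vladoiu theorem on constant depth functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{13C15, 13A30, 13D45}
\keywords{depth functions, Rees rings, sums and products of ideals}

\begin{abstract}
Herzog and Vladoiu showed that, for monomial ideals in disjoint sets of variables, having both a Cohen--Macaulay Rees ring and a constant depth function is a property which passes to sums and products, and they proved a converse for the depth functions. We give a short proof of their whole theorem, valid for all graded ideals, which uses only textbook facts on depth and local cohomology.
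\end{abstract}
\maketitle

\section*{Introduction}

Let $I$ be a graded ideal of a polynomial ring $S$ over a field $K$. Its depth function sends $k\geq 1$ to $\depth S/I^k$. Herzog and Vladoiu \cite[Theorem 1.1]{HV} considered monomial ideals $I$ and $J$ in disjoint sets of variables with Cohen--Macaulay Rees rings. They proved that the Rees rings of $I+J$ and $IJ$ are again Cohen--Macaulay, and that either of these two ideals has a constant depth function exactly when both $I$ and $J$ do. Their proof quotes the Cohen--Macaulay assertions from Simis, Vasconcelos and Villarreal \cite[Theorem 4.7]{SVV} and from Hyry \cite[Corollary 2.10]{Hy}. It then computes analytic spreads and relates them to depth by a theorem of Eisenbud and Huneke \cite[Proposition 3.3]{EH}.

The part concerning sums has been revisited several times. H\`a, Trung and Trung \cite[Proposition 4.7]{HTT} removed the hypothesis on the Rees rings for squarefree monomial ideals, by way of associated graded rings and a formula for the limit depth. Nguyen and Vu \cite{NV} used Betti splittings to compute the depth of every power of $I+J$, for monomial ideals or in characteristic zero. Recently Hoa, Linh and Vu \cite{HLV} showed that $\RR(I+J)$ is Cohen--Macaulay if and only if $\RR(I)$ and $\RR(J)$ are. Their argument is brief, but it rests on theorems of Huckaba--Marley \cite{HM} and Lipman \cite{Li} which compare the Rees ring with the associated graded ring.

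In Section 1 we prove the full theorem without using any of these results. The proof needs no analytic spread, no comparison with the associated graded ring, and no theorem on the asymptotic behavior of depth. It takes place in the ring $T=\RR(I)\otimes_K\RR(J)$, of which $\RR(I+J)$ is a quotient and $\RR(IJ)$ is the diagonal. The main simplification is that the kernel of $T\to\RR(I+J)$ is just $\RR(I)_+\otimes_K\RR(J)_+$, up to a shift. This one exact sequence gives both the Cohen--Macaulay property of $\RR(I+J)$ and the least depth of a power of $I+J$ (Proposition~\ref{sum}). The three conditions of the theorem then all say that the sum of the same two non-negative integers is zero.

Several ingredients are adapted from earlier work. Lemma~\ref{persist} is part of \cite[Proposition 3.3]{EH}; we run the regular sequence argument directly on the Rees ring. Telescoping sequences like \eqref{key} are familiar for tensor products of filtrations, and its graded pieces are closely related to the decompositions of $(I+J)^k$ in \cite{HTT} and \cite{NV}. The formula in Proposition~\ref{sum}(a) also follows from \cite[Theorem 3.3 and Lemma 4.4]{HTT}. Proposition~\ref{product} is the Mayer--Vietoris argument for diagonals from \cite{CHTV} and \cite{Hy}, shortened here by the K\"unneth formula. Its first step is the standard proof that a Rees ring has negative $a$-invariant, compare \cite{TI}.

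In Section 2 we note that the same formulas recover the squarefree result of \cite{HTT}, and we recall why the hypothesis on the Rees rings is needed in general.

\section{Sums and products in disjoint sets of variables}

Let $S=K[x_1,\ldots,x_n]$, with graded maximal ideal $\mm$. The ideals $I$ and $J$ are always nonzero and proper. This is tacit in \cite{HV}, since for $I=0$ condition (iii) below would say nothing about $J$. This section is devoted to the following theorem, whose monomial case is \cite[Theorem 1.1]{HV}.

\begin{Theorem}\label{main}
Let $I,J\subset S$ be graded ideals generated in disjoint sets of variables, and suppose that $\RR(I)$ and $\RR(J)$ are Cohen--Macaulay. Then so are $\RR(I+J)$ and $\RR(IJ)$, and the following are equivalent:
\begin{enumerate}
\item[(i)] both $I$ and $J$ have constant depth functions;
\item[(ii)] $I+J$ has a constant depth function;
\item[(iii)] $IJ$ has a constant depth function.
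\end{enumerate}
\end{Theorem}

We first fix notation. All tensor products are over $K$. Adjoining variables shifts a depth function by a constant and does not affect whether a Rees ring is Cohen--Macaulay. So we may regard $I$ as an ideal of $A=K[x_1,\ldots,x_m]$ and $J$ as an ideal of $B=K[x_{m+1},\ldots,x_n]$, with graded maximal ideals $\mm_A$ and $\mm_B$. In $S=A\otimes B$ we have, by linear algebra,
\[
I^iJ^j=I^i\otimes J^j=I^iS\cap J^jS.
\]
Put
\[
R=\RR(I)=A[Is],\quad R'=\RR(J)=B[Jt],\quad T=R\otimes R'=\bigoplus_{i,j\geq0}I^iJ^js^it^j .
\]
These are positively graded domains of dimensions $m+1$, $n-m+1$ and $n+2$. Depth is always taken at the graded maximal ideal, which for $R$ is $\MM=\mm_AR+R_+$, where $R_+=\bigoplus_{i\geq1}I^is^i$. Subscripts indicating degrees refer only to the degrees in $s$ and $t$.

We use freely the basic properties of depth and local cohomology in \cite{BH} and \cite{BS}, and the K\"unneth formula (compare \cite[Theorem 2.2.5]{GW}). It says that if $M,N$ are modules over finitely generated $K$-algebras $U,V$, and $\mathfrak u\subset U$, $\mathfrak v\subset V$ are ideals, then
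\begin{equation}\label{kunneth}
H^r_{(\mathfrak u,\mathfrak v)}(M\otimes N)\cong\bigoplus_{p+q=r}H^p_{\mathfrak u}(M)\otimes H^q_{\mathfrak v}(N),
\end{equation}
naturally in $M$ and $N$ and compatibly with gradings. Indeed, the \v Cech complex for the left side is the tensor product of the other two. In particular depth is additive on tensor products.

Since $\depth I^k=\depth A/I^k+1$ for $k\geq1$, we may work with the depths of the powers themselves. From $(IJ)^k=I^k\otimes J^k$ and $S/(I+J)=A/I\otimes B/J$ we get
\begin{equation}\label{add}
\begin{aligned}
\depth (IJ)^k&=\depth I^k+\depth J^k,\\
\depth (I+J)&=\depth I+\depth J-1.
\end{aligned}
\end{equation}
Finally, set
\[
d(I)=\min_{k\geq 1}\depth I^k=\min\{r: H^r_{\mm_A}(R)\neq0\}.
\]
The two minima agree because $R=\bigoplus_{k\geq0}I^k$ as an $A$-module, and $I^0=A$ has the largest possible depth.

\begin{Lemma}\label{persist}
Suppose that $\RR(I)$ is Cohen--Macaulay. If $\depth I^k=d(I)$, then $\depth I^{k+1}=d(I)$.
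\end{Lemma}

\begin{proof}
Choose a maximal $R$-regular sequence $z_1,\ldots,z_g$ of homogeneous elements of $\mm_A$. It is regular on $R_0=A$, so $g\leq m$. Let $\bar R=R/(z_1,\ldots,z_g)R$ and $W=0:_{\bar R}\mm_A$. By maximality and graded prime avoidance, $\mm_A$ lies in an associated prime of $\bar R$, so $W\neq0$. The sequence is regular on each summand $I^k$ of $R$. Hence $\depth I^k\geq g$, with equality if and only if $W_k\neq0$. In particular $g=d(I)$.

If $W_k\neq0$ and $W_{k+1}=0$, then $W_k$ is annihilated by $Is$ as well as by $\mm_A$, hence by $\MM$. This gives $\depth R=g<m+1$, a contradiction.
\end{proof}

\begin{Proposition}\label{sum}
{\rm (a)} One always has $d(I+J)=d(I)+d(J)-1$.

{\rm (b)} If $\RR(I)$ and $\RR(J)$ are Cohen--Macaulay, then so is $\RR(I+J)$.
\end{Proposition}

\begin{proof}
Let $L=R_+\otimes R'_+=\bigoplus_{i,j\geq1}I^iJ^js^it^j$. We claim that the sequence of $T$-modules
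\begin{equation}\label{key}
0\longrightarrow L\stackrel{\varphi}{\longrightarrow}T\stackrel{\pi}{\longrightarrow}\RR(I+J)\longrightarrow0
\end{equation}
is exact, where $\varphi$ is multiplication by $t^{-1}-s^{-1}$ and $\pi$ substitutes $t$ for $s$. Clearly $\varphi$ is injective, $\pi$ is surjective and $\pi\varphi=0$. The kernel of $\pi$ is spanned by the elements $f=\sum_{i=0}^kc_is^it^{k-i}$ with $c_i\in I^iJ^{k-i}$ and $\sum_i c_i=0$. For $1\leq i\leq k$ we have
\[
e_i:=c_i+\cdots+c_k=-(c_0+\cdots+c_{i-1})\in I^iS\cap J^{k+1-i}S=I^iJ^{k+1-i},
\]
and $f=\varphi\bigl(\sum_{i=1}^ke_is^it^{k+1-i}\bigr)$. This proves the claim.

(a) Put $a=d(I)$ and $b=d(J)$. By \eqref{kunneth}, $H^r_\mm(L)$ and $H^r_\mm(T)$ vanish for $r<a+b$. So $H^r_\mm(\RR(I+J))$ vanishes for $r<a+b-1$, and for $r=a+b-1$ it is the kernel of $H^{a+b}_\mm(\varphi)$. We must show that this kernel is nonzero.

Let $i\geq1$ be least with $\depth I^i=a$. The map $H^a_{\mm_A}(I^i)\to H^a_{\mm_A}(I^{i-1})$ kills some $v\neq0$: if $i>1$ its target is zero, and if $i=1$ its kernel is $H^{a-1}_{\mm_A}(A/I)\neq0$. Choose $j\geq1$ and $0\neq w\in H^b_{\mm_B}(J^j)$ in the same way. On the summand $I^i\otimes J^j$ of $L$, the components of $\varphi$ are, up to sign, the inclusions into $I^{i-1}\otimes J^j$ and $I^i\otimes J^{j-1}$. Both induced maps kill the nonzero class $v\otimes w$, as required.

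(b) The Depth Lemma, applied to $0\to R_+\to R\to A\to0$, gives $\depth R_+=m+1$. Likewise $\depth R'_+=n-m+1$. Thus the $T$-modules $L$ and $T$ both have depth $n+2$, and \eqref{key} gives $\depth\RR(I+J)\geq n+1=\dim\RR(I+J)$.
\end{proof}

\begin{Proposition}\label{product}
If $\RR(I)$ and $\RR(J)$ are Cohen--Macaulay, then so is $\RR(IJ)$.
\end{Proposition}

\begin{proof}
We first show that the local cohomology of $R$ at $\MM$ lives in negative degrees. Only $H=H^{m+1}_\MM$ has to be considered. The inclusion $R_+\to R$ has cokernel $A$, concentrated in degree $0$, so $H(R_+)_{k+1}\cong H(R)_{k+1}$ for $k\geq0$. The injection $s^{-1}\colon R_+\to R$ has cokernel $R/IR$, of dimension at most $m$, so $H(R_+)_{k+1}$ maps onto $H(R)_k$. As $H(R)$ is Artinian, it vanishes in large degrees. Descending induction now gives $H(R)_k=0$ for all $k\geq0$.

For a bigraded $T$-module $M$ write $M_\Delta=\bigoplus_kM_{(k,k)}$. Then $\RR(IJ)\cong T_\Delta$, with graded maximal ideal $\NN=(\mm,IJst)$. Let $\fa=(\mm,Is)T$ and $\fb=(\mm,Jt)T$. By \eqref{kunneth},
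\[
H^r_\fa(T)\cong\bigoplus_{p+q=r} H^p_\MM(R)\otimes H^q_{\mm_B}(R').
\]
The first factors have negative degrees in $s$, and the second have non-negative degrees in $t$. Hence $H^r_\fa(T)_\Delta=0$, and by symmetry $H^r_\fb(T)_\Delta=0$, for all $r$.

Since $\fa\fb\subset\NN T\subset\fa\cap\fb$, the \v Cech complex of $T$ on homogeneous generators of $\NN$ computes $H^r_{\fa\cap\fb}(T)$. Its diagonal is the \v Cech complex of $T_\Delta$. The Mayer--Vietoris sequence for $\fa$ and $\fb$ therefore gives
\[
H^r_\NN(T_\Delta)\cong H^r_{\fa\cap\fb}(T)_\Delta\cong H^{r+1}_{\fa+\fb}(T)_\Delta .
\]
But $\fa+\fb$ is the graded maximal ideal of $T$, and $\depth T=n+2$. So these modules vanish for $r\leq n$, and $\depth\RR(IJ)\geq n+1=\dim\RR(IJ)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The Rees rings of $I+J$ and $IJ$ are Cohen--Macaulay by Propositions~\ref{sum} and~\ref{product}. For $Q\in\{I,J,I+J,IJ\}$ set
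\[
\delta(Q)=\depth Q-d(Q)\geq0 .
\]
By Lemma~\ref{persist}, $Q$ has a constant depth function if and only if $\delta(Q)=0$. The lemma also shows that $\depth I^k$ and $\depth J^k$ both take their least values for large $k$, so $d(IJ)=d(I)+d(J)$ by \eqref{add}. Together with \eqref{add} and Proposition~\ref{sum}(a), this yields
\[
\delta(I+J)=\delta(I)+\delta(J)=\delta(IJ).
\]
Thus each of (i), (ii) and (iii) is equivalent to $\delta(I)+\delta(J)=0$.
\end{proof}

\section{The hypothesis on the Rees rings}

The equality $\delta(I+J)=\delta(I)+\delta(J)$ was obtained without any assumption on the Rees rings. This gives a quick proof of \cite[Proposition 4.7]{HTT}, together with its analogue for products.

\begin{Corollary}
For squarefree monomial ideals $I$ and $J$ in disjoint sets of variables, conditions {\rm (i)}, {\rm (ii)} and {\rm (iii)} of Theorem~\ref{main} are equivalent.
\end{Corollary}

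\begin{proof}
Passing from a monomial ideal to its radical does not decrease the depth \cite[Theorem 2.6]{HeTT}. So a squarefree monomial ideal $Q$ satisfies $\depth Q^k\leq\depth Q$ for all $k\geq1$, and its depth function is constant exactly when $\delta(Q)=0$. This gives (i)$\Leftrightarrow$(ii). The same inequality and \eqref{add} give (i)$\Leftrightarrow$(iii).
\end{proof}

As observed in \cite{HTT}, some hypothesis is needed for general monomial ideals. The ideal $I$ in the following example also appears there.

\begin{Example}
Let $I=(x^4,x^3y,xy^3,y^4,x^2y^2z)\subset A=K[x,y,z]$ and $J=(w)\subset K[w]$. The monomial $x^2y^2$ lies in the socle of $A/I$, while $I^2=(x,y)^8$. So $\depth A/I=0$ and $\depth A/I^2=1$. On the other hand, $x^2y^2w^{k-1}$ is a nonzero socle element of $S/(I+J)^k$ for every $k\geq1$. Thus (ii) holds and (i) fails.
\end{Example}

\end{document}
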